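# Bounces without singularities in anisotropic bimetric gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In isotropic bimetric cosmology, a bounce of one metric forces a simultaneous bounce of the other. In this letter we drop isotropy. We show that, for flat spatial sections and matter obeying the null energy condition, the two metrics never bounce at the same instant. They can, however, bounce in turn. Consider any interaction whose couplings have mixed signs, apart from one degenerate family and the purely tachyonic models. For an open set of cosmological constants, we prove that there is an open set of Bianchi I solutions in which both metrics are geodesically complete and evolve from contracting to expanding de Sitter space. Vacuum solutions are included. Thus, the conclusion of Penrose's theorem can fail for both metrics at once. The bounce is driven by a homogeneous gravitational mode of negative energy. We also give a condition that excludes such bounces when the total shear vanishes.

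*Keywords:* Bimetric gravity, Cosmology, Bounces, Singularities

## 1. Introduction

Bimetric gravity describes two interacting metrics, each with its own Einstein–Hilbert term and its own matter [1]. A generic interaction propagates the Boulware–Deser ghost [2], but the potentials found in [3, 4] do not. Their isotropic cosmologies have been studied in detail [5, 6]. In particular, Capozziello and Martín-Moruno [7] showed that the extremality events of the two spaces are tied together for any matter content. As long as the ratio of the lapses is finite and nonzero, one universe has a bounce or a turnaround exactly when the other does, and a big bang in one implies a singular origin of the other.

That result leaves open whether the interaction can itself produce a bounce and remove the singularity from both spaces. Later bouncing models have relied on spatial curvature, on a lapse that passes through zero [8, 9], on matter coupled to both metrics [10], or on additional scalar modes [11]. The anisotropic solutions computed in [12] are singular in the past. Anisotropic de Sitter fixed points are known in massive gravity [13], and their bimetric counterparts and stability were studied in [14].

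In general relativity the answer is negative. Penrose's theorem [15] gives null incompleteness from the null energy condition (NEC), a noncompact Cauchy surface and a closed trapped surface. A Bianchi I universe that obeys the NEC and expands at some time is past incomplete [16]. In bimetric gravity the interaction can violate the NEC, but a violation in one space is compensated in the other [17]. One could therefore suspect that at least one of the metrics must remain singular.

The aim of this letter is to show that this is false. We first extend the matter-independent analysis of [7] to anisotropic spaces, where the correspondence between bounces is reversed. We then prove that the unmodified theory has spatially flat vacuum solutions in which both metrics bounce and are complete, with a lapse ratio bounded away from zero and infinity. To our knowledge these are the first solutions with such properties. They require no fine tuning of the initial data or of the couplings, in the sense that both can be varied in open sets.

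## 2. Anisotropic solutions of the general theory

In units $8\pi G=1$, the action of [4] reads

$$
S=\frac12\int d^4x\sqrt{-g}\,R(g)+\frac\kappa2\int d^4x\sqrt{-f}\,R(f)-\int d^4x\sqrt{-g}\sum_{n=0}^4\beta_ne_n(\gamma)+S_{\rm m}[g]+\bar S_{\rm m}[f].\tag{1}
$$

Here $\kappa>0$, $\gamma=\sqrt{g^{-1}f}$, and the $e_n$ are the elementary symmetric polynomials. The mass scale is absorbed in the $\beta_n$, and $\beta_0$, $\beta_4$ are the bare cosmological constants. We consider on $\mathbb R^4$ the metrics

$$
ds_g^2=-dt^2+\sum_ia_i^2dx_i^2,\qquad ds_f^2=-N^2dt^2+\sum_ib_i^2dx_i^2,\qquad N>0,\tag{2}
$$

where all functions depend only on $t$. Then $\gamma={\rm diag}(N,y_1,y_2,y_3)$ with $y_i=b_i/a_i$. From now on, $e_n$ means $e_n(y_1,y_2,y_3)$, and $(i,j,k)$ is a permutation of $(1,2,3)$. We define

$$
H_i=\frac{\dot a_i}{a_i},\quad K_i=\frac{\dot b_i}{Nb_i},\quad \theta=\sum_iH_i,\quad\bar\theta=\sum_iK_i,\quad\mu=\kappa e_3 .\tag{3}
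$$

The shears are $\sigma^2=\sum_i(H_i-\theta/3)^2$ and $\bar\sigma^2=\sum_i(K_i-\bar\theta/3)^2$. We also need the quadratic form

$$
E(H)=H_1H_2+H_2H_3+H_3H_1=\tfrac13\theta^2-\tfrac12\sigma^2 .\tag{4}
$$

The interaction contributes to the two spaces the energy densities

$$
u=\beta_0+\beta_1e_1+\beta_2e_2+\beta_3e_3,\qquad v=\frac{\beta_1+\beta_2e_1+\beta_3e_2+\beta_4e_3}{e_3}.\tag{5}
$$

In terms of

$$
\Phi(z,z')=\beta_1+\beta_2(z+z')+\beta_3zz',\qquad Q(z)=\Phi(z,z),\tag{6}
$$

their derivatives are

$$
u_i\equiv\frac{\partial u}{\partial y_i}=\Phi(y_j,y_k),\qquad\frac{\partial v}{\partial y_i}=-\frac{u_i}{y_ie_3}.\tag{7}
$$

The corresponding pressures in the direction $i$ are $-u$ and $-v$ with $y_i$ replaced by $N$. Hence the sum of density and pressure is $q_i$ in the $g$-space and $-q_i/(Ne_3)$ in the $f$-space, where

$$
q_i=u_i(y_i-N).\tag{8}
$$

These opposite signs are the anticorrelation found in [17]. We abbreviate $\hat q_i=q_i-\frac12(q_1+q_2+q_3)$.

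Let each space contain a comoving perfect fluid, with density and pressure $(\rho,p)$ and $(\bar\rho,\bar p)$, respectively. The field equations (see also [12]) consist of the constraints

$$
E(H)=u+\rho,\qquad\kappa E(K)=v+\bar\rho,\tag{9}
$$

and the evolution equations

$$
\dot H_i=E(H)-\theta H_i+\hat q_i-\tfrac12(\rho+p),\tag{10}
$$

$$
\dot K_i=N\left[E(K)-\bar\theta K_i\right]-\frac{\hat q_i}{\mu}-\frac{N}{2\kappa}(\bar\rho+\bar p),\tag{11}
$$

$$
\dot y_i=y_i(NK_i-H_i),\qquad\dot\rho=-\theta(\rho+p),\qquad\dot{\bar\rho}=-N\bar\theta(\bar\rho+\bar p).\tag{12}
$$

Equations (7) and (10)–(12) give

$$
\frac{d}{dt}\left[E(H)-u-\rho\right]=N\mathcal S,\qquad\frac{d}{dt}\left[\kappa E(K)-v-\bar\rho\right]=-\frac{\mathcal S}{e_3},\tag{13}
$$

with $\mathcal S$ defined below. So the constraints (9) are preserved if and only if

$$
\mathcal S\equiv\sum_iu_i(H_i-y_iK_i)=0 .\tag{14}
$$

For isotropic metrics with $Q\neq0$, this is the relation $\dot b=N\dot a$ on which the results of [7] rest.

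Finally, the interaction cancels in the evolution of the total shear:

$$
s_{ij}\equiv H_i-H_j+\mu(K_i-K_j),\qquad\dot s_{ij}=-\theta s_{ij}.\tag{15}
$$

Thus, $s_{ij}=0$ is an invariant condition, as used in [14].

## 3. General behavior of anisotropic solutions

We say that the $g$-space has a bounce when $\theta=0$ and $\dot\theta>0$, and a turnaround when $\theta=0$ and $\dot\theta<0$. The same definitions apply to the $f$-space with $\bar\theta$. In this section the equations of state are arbitrary, except that both fluids obey the NEC. Therefore

$$
\mathcal N\equiv\rho+p+Ne_3(\bar\rho+\bar p)\ge0 .
$$

Summing (10) and (11) over $i$ and using (4), we obtain

$$
\dot\theta+\mu\,\dot{\bar\theta}=-\tfrac32\left(\sigma^2+\mu N\bar\sigma^2+\mathcal N\right)\le0 .\tag{16}
$$

It follows that *the two spaces never bounce at the same time. If one bounces while the volume of the other is stationary, then the other has a turnaround.*

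This does not forbid one bounce after the other, because (14) no longer ties the sign of $\theta$ to that of $\bar\theta$. To see when this can happen, let $V=a_1a_2a_3$ and $\Pi=V(\theta+\mu\bar\theta)$. Since $\dot\mu=\mu(N\bar\theta-\theta)$, Equation (16) gives

$$
\dot\Pi=3V\left[E(H)+\mu NE(K)\right]-\tfrac32V\mathcal N .\tag{17}
$$

Suppose that the total shear vanishes. Then $H_i+\mu K_i=Z$ for all $i$, with $Z=\Pi/(3V)$. Equation (14) becomes

$$
\sum_ic_iK_i=Z\sum_iu_i,\qquad c_i\equiv u_i(\mu+y_i).
$$

The form $2E$ has signature $(+,-,-)$, and its inverse is $\frac12(\sum c_i)^2-\sum c_i^2$. Therefore, $E\le0$ on the plane annihilated by $c$ whenever

$$
\Big(\sum_ic_i\Big)^2>2\sum_ic_i^2 .\tag{18}
$$

Assume (18), and write $K_i=\eta Z+K_i^\perp$ with $\eta=\sum u_i/\sum c_i$. Then $\sum c_iK_i^\perp=0$ and $H_i=(1-\mu\eta)Z-\mu K_i^\perp$. The bracket in (17) equals $\mu(\mu+N)E(K^\perp)\le0$ plus $Z$ times a continuous function of $t$. So $\dot\Pi\le C|\Pi|$ on any compact time interval, for some constant $C$. By Gronwall's inequality, $\Pi$ cannot become positive once it is nonpositive.

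To interpret (18), note that the triples with positive sum that satisfy it form a convex cone. By Heron's formula, these are the triples whose square roots are the sides of a nondegenerate triangle. The cone thus contains $(z_j+z_k)_i$ for any positive $z_1,z_2,z_3$. It also contains every positive triple whose largest entry is less than four times the smallest. On the other hand,

$$
c_i=\beta_1(\mu+y_i)+\beta_2\left[\mu(y_j+y_k)+e_3\Big(\frac1{y_j}+\frac1{y_k}\Big)\right]+\beta_3e_3\Big(1+\frac\mu{y_i}\Big).\tag{19}
$$

We conclude that *a solution with vanishing total shear cannot pass from contraction of both spaces to expansion of both while (18) holds. Condition (18) holds in each of the following cases:*

- *the $y_i$ are close to a common value $y$ with $Q(y)\ne0$;*
- *$\beta_1,\beta_2,\beta_3$ are all nonnegative or all nonpositive, not all zero, and $\max y_i<4\min y_i$;*
- *$\beta_1=\beta_3=0\neq\beta_2$, for arbitrary $y_i$.*

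## 4. Bouncing solutions without singularities

The previous result suggests looking for configurations with $u_2=u_3=0\neq u_1$, which violate (18). We therefore take positive numbers $X\ne Y$ such that

$$
\Phi(X,Y)=0,\qquad Q(X)>0,\qquad Q(Y)\neq0 .\tag{20}
$$

Such numbers exist whenever the following three conditions hold:

- (i) $\beta_1,\beta_2,\beta_3$ include a positive and a negative number;
- (ii) $\beta_2^2\neq\beta_1\beta_3$;
- (iii) $Q(z)>0$ for some $z>0$.

Indeed, if $\beta_2^2>\beta_1\beta_3$, then (i) implies that $Q$ has a simple positive root $z_0$. The curve $\Phi=0$ passes through $(z_0,z_0)$ with slope $-1$, and we take $X$ close to $z_0$ on the side where $Q>0$. If $\beta_2^2<\beta_1\beta_3$, then $Q$ is positive everywhere and $\beta_1,\beta_3>0>\beta_2$. In this case we take $X$ small and $Y=-(\beta_1+\beta_2X)/(\beta_2+\beta_3X)$.

Condition (iii) is mild. The squared graviton mass around a vacuum $f=z^2g$ is a positive multiple of $Q(z)$ [18], so (iii) is necessary for any such vacuum to have a positive squared mass.

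Subtracting $\Phi(X,Y)=0$ from $Q(X)$ gives

$$
Q(X)=(X-Y)(\beta_2+\beta_3X).\tag{21}
$$

We introduce the positive constants

$$
\lambda=\kappa Y^2,\qquad\nu=\frac{\lambda}{(1+\lambda)^2},\qquad\omega^2=\Big(1+\frac1\lambda\Big)YQ(X).\tag{22}
$$

We fix $\beta_0$ and $\beta_4$ in terms of a small parameter $\varepsilon>0$ by

$$
u(X,Y,Y)=3\varepsilon^2,\qquad v(X,Y,Y)=3\kappa\varepsilon^2/X^2 .\tag{23}
$$

For the fluids we take $p=w\rho$ and $\bar p=\bar w\bar\rho$, with constants $w,\bar w>-1$.

**The lapse.** Call $(y_i,H_i,K_i,\rho,\bar\rho)$ the state. Let $P_0$ be the state with $y=(X,Y,Y)$ and all other entries zero, where $\mu=\lambda X$. Equations (10)–(12) and (14) do not contain $\beta_0$ or $\beta_4$. They give $\dot{\mathcal S}=A+NB$, with $A$ and $B$ analytic functions of the state. At $P_0$ we have $u_1=Q(Y)$ and $u_2=u_3=0$, so

$$
\dot{\mathcal S}=Q(Y)\Big(1+\frac1\lambda\Big)\hat q_1,\tag{24}
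$$

with $\hat q_1=\frac12Q(Y)(X-N)$. Hence $B(P_0)\ne0$, and $\dot{\mathcal S}=0$ determines $N=-A/B$ as an analytic function, with $N(P_0)=X$. We work in a bounded neighborhood $\mathcal U$ of $P_0$ in which $N$ and the $y_i$ lie between positive constants. In vacuum, (24) also holds to first order around $P_0$.

With this $N$, Equations (10)–(12) define an analytic flow in $\mathcal U$. It is symmetric under $2\leftrightarrow3$ and under time reversal, $(t,H,K)\to(-t,-H,-K)$. By (13), the set $\Gamma$ on which (9) and (14) hold is invariant. Its orbits are solutions of the full field equations.

The set $\Gamma$ contains the two states

$$
P_\pm:\qquad y=(X,Y,Y),\quad H_i=XK_i=\pm\varepsilon,\quad\rho=\bar\rho=0 .
$$

At these states the value $N=X$ makes all the $q_i$, and all time derivatives, vanish. So $N(P_\pm)=X$, and $P_\pm$ are fixed points. They describe two expanding, or two contracting, de Sitter metrics which are not proportional. Solutions of this algebraic type appear in [13, 14, 19]. We shall show that they are joined by orbits.

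**An invariant sphere.** We first restrict to vacuum states that are symmetric under $2\leftrightarrow3$ and have zero total shear. These conditions are preserved by the flow. Define

$$
h=\frac{X(\theta+\mu\bar\theta)}{3(X+\mu)},\quad D_i=XK_i-H_i,\quad d=D_2=D_3,\quad\phi=\ln\frac{y_2}Y,\quad\xi=y_1-X .\tag{25}
$$

The vanishing of the total shear gives

$$
H_i=h-\frac{\mu D_i}{X+\mu},\qquad XK_i=h+\frac{XD_i}{X+\mu}.\tag{26}
$$

Equation (14) and the first constraint in (9) read

$$
Q(y_2)(D_1+\xi K_1)=2\Phi(y_1,y_2)(H_2-y_2K_2),\qquad u-u(X,Y,Y)=E(H)-3\varepsilon^2 .\tag{27}
$$

Their linear parts are $Q(Y)D_1=0$ and $Q(Y)\xi=0$. By the implicit function theorem, they determine $D_1$ and $\xi$ as analytic functions of $(\phi,h,d,\varepsilon)$ that vanish to second order at the origin.

Adding $X^2Y^2$ times the second constraint in (9) to the first, we get

$$
E(H)+\lambda E(XK)-3(1+\lambda)\varepsilon^2=W-W(X,Y,Y),\qquad W\equiv u+X^2Y^2v .\tag{28}
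$$

By (7), $\partial W/\partial y_i=u_i[1-X^2Y^2/(y_ie_3)]$, which vanishes at $(X,Y,Y)$ for each $i$. Along $y_1=X$, $y_2=y_3$, we have

$$
\frac{dW}{dy_2}=2(\beta_2+\beta_3X)(y_2-Y)\Big(1-\frac{XY^2}{y_2^3}\Big).
$$

Using (21), the right-hand side of (28) is $-YQ(X)\phi^2+O_3$, where $O_3$ denotes terms of at least third order in $(\phi,h,d,\varepsilon)$. By (26), the left-hand side is $3(1+\lambda)(h^2-\varepsilon^2)+\lambda d^2/(1+\lambda)+O_3$. Therefore,

$$
3h^2=3\varepsilon^2-\nu r^2+O_3,\qquad r^2\equiv d^2+\omega^2\phi^2 .\tag{29}
$$

This is a Friedmann equation in which the oscillator $(\phi,d)$ has negative energy.

Rescale $(\phi,h,d)=\varepsilon(\tilde\phi,\tilde h,\tilde d)$ and put $\tilde r=r/\varepsilon$. Equation (29) becomes

$$
3(\tilde h^2-1)+\nu\tilde r^2+\varepsilon T=0,
$$

with $T$ analytic in $\varepsilon$ and the rescaled variables. At $\varepsilon=0$ this is an ellipsoid. For small $\varepsilon$, the solution set in a fixed ball containing the ellipsoid is a smooth sphere $\Sigma$. It is a compact component of an invariant set, so every orbit on it exists for all $t$.

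We need error estimates that remain valid near the poles $P_\pm$ of $\Sigma$. These have rescaled coordinates $(0,\pm1,0)$, and $T$ vanishes there. Hence $|T|\le C(|\tilde h^2-1|+\tilde r)$, and for small $\varepsilon$ the equation of $\Sigma$ gives $|\tilde h^2-1|\le C'\tilde r$. So the rescaled distance to the nearer pole is $O(\tilde r)$. In particular, $r=0$ only at $P_\pm$.

Now let $F$ be any analytic function of the state that vanishes at $P_\pm$ for all small $\varepsilon$. Its linear part in $(\phi,h,d)$ does not contain $h$. The remainder is $\varepsilon^2$ times an analytic function of $\varepsilon$ and the rescaled variables, which vanishes at both poles. Thus, uniformly on $\Sigma$,

$$
F=(\text{linear part of }F)+O(\varepsilon r).\tag{30}
$$

**The flow on the sphere.** To first order, (24) and $\dot{\mathcal S}=0$ give $\hat q_1=0$. This means $q_1=2q_2$, and hence $\hat q_2=-q_2$. To the same order, (21) gives

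$$
q_2=\Phi(y_1,y_2)(y_2-N)=-YQ(X)\phi,
$$

while (10) and (11) give $\dot d=-(1+1/\lambda)\hat q_2$. Using (12) and (30), we find

$$
\dot\phi=d+O(\varepsilon r),\qquad\dot d=-\omega^2\phi+O(\varepsilon r).\tag{31}
$$

For $h$ we use (16) with $\mathcal N=0$ and $\dot\mu=\mu(N\bar\theta-\theta)$. They yield the exact identity

$$
\dot h=\frac{X}{X+\mu}\left[\frac{\mu\,(X\bar\theta-\theta)(N\bar\theta-\theta)}{3(X+\mu)}-\frac{\sigma^2+\mu N\bar\sigma^2}{2}\right].\tag{32}
$$

By (26) and (30), up to errors $O(\varepsilon r)$,

$$
X\bar\theta-\theta=2d,\qquad N\bar\theta-\theta=2d,\qquad H_1-H_2=\frac{\lambda d}{1+\lambda},\qquad X(K_1-K_2)=-\frac{d}{1+\lambda}.
$$

Moreover, $\sigma^2=\frac23(H_1-H_2)^2$, $\bar\sigma^2=\frac23(K_1-K_2)^2$, $\mu=\lambda X+O(\varepsilon)$ and $N=X+O(\varepsilon)$. The two terms in (32) then contribute $\frac43\nu d^2$ and $-\frac13\nu d^2$, so that $\dot h=\nu d^2+O(\varepsilon r^2)$. Combining this with (31), we obtain

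$$
L\equiv h-\frac\nu2\phi d,\qquad\dot L=\frac\nu2r^2\left[1+O(\varepsilon)\right].\tag{33}
$$

For small $\varepsilon$, the function $L$ is strictly increasing on $\Sigma$ away from the poles, where $L(P_\pm)=\pm\varepsilon$. Since $\Sigma$ is compact, each orbit must converge to a pole in each time direction. Therefore, *every orbit on $\Sigma$ other than the two fixed points tends to $P_-$ as $t\to-\infty$ and to $P_+$ as $t\to+\infty$.*

The shape of the transition also follows. By (29) and (33), $\dot L=\frac32(\varepsilon^2-L^2)+O(\varepsilon^3)$. Choose the origin of time so that $L(0)=0$. As $\varepsilon\to0$, the function $L/\varepsilon$ converges to $\tanh(3\varepsilon t/2)$ on bounded intervals of $\varepsilon t$. It is monotonic and bounded by one in absolute value, so the convergence is uniform in $t$. Since $h=L+O(\varepsilon^2)$,

$$
h(t)=\varepsilon\tanh\frac{3\varepsilon t}2+o(\varepsilon)\qquad\text{uniformly for }t\in\mathbb R .\tag{34}
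$$

The individual Hubble rates oscillate around this common value, according to (26) and (31).

**Removal of the restrictions.** We now allow matter, total shear and three different scale factors in each space. At $P_+$, the Jacobian of (14) and (9) with respect to $(H_1,H_2,K_2)$ is triangular, with diagonal entries $Q(Y)$, $2\varepsilon$ and $2\kappa\varepsilon/X$. So near $P_+$ the set $\Gamma$ is an eight-dimensional manifold which depends smoothly on the couplings, and $\rho$, $\bar\rho$ are among its coordinates.

Linearize the flow on $\Gamma$ at $P_+$. By (12) and (15), the quantities $\rho$, $\bar\rho$, $s_{12}$ and $s_{23}$ decay at the rates $3\varepsilon(1+w)$, $3\varepsilon(1+\bar w)$, $3\varepsilon$ and $3\varepsilon$. The remaining eigenvalues belong to the subspace on which these four quantities vanish. That subspace splits into two planes, odd and even under $2\leftrightarrow3$.

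The odd plane is described by $\psi=\ln(y_2/y_3)$ and $\dot\psi$. From the identity $q_2-q_3=(y_2-y_3)\Phi(y_1,N)$ and (10)–(12), we get

$$
\ddot\psi+3\varepsilon\dot\psi+\omega^2\psi=0,\tag{35}
$$

so both eigenvalues have negative real part.

The even plane is tangent to $\Sigma$, with coordinates $(\phi,d)$. By (31), the linearization $M$ on it has two complex conjugate eigenvalues close to $\pm i\omega$. Since $\dot L$ has a minimum at $P_+$ and $M$ is invertible, $P_+$ is a critical point of $L$ on $\Sigma$. Equation (33) then says that the quadratic part of $L$ strictly increases along every nonzero orbit of the linear flow. That flow is therefore not periodic, and the eigenvalues are not purely imaginary. Their real part cannot be positive, because $P_+$ attracts the nearby points of $\Sigma$.

Thus, $P_+$ is a hyperbolic sink in $\Gamma$. By time reversal, $P_-$ is a hyperbolic source. Sinks and sources persist under small changes of the couplings, together with small trapping neighborhoods. An orbit on $\Sigma$ passes from one neighborhood to the other in a finite time. By continuous dependence, all nearby orbits do the same and stay in $\mathcal U$, also for nearby values of $(\beta_0,\dots,\beta_4,\kappa)$.

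The displaced fixed points are still pairs of de Sitter metrics. Indeed, (12) and (15) force $\rho=\bar\rho=s_{ij}=0$ and $H_i=NK_i$ there, which implies $H_1=H_2=H_3$.

**Completeness.** Along these orbits each $H_i$ tends to a negative constant in the past and to a positive constant in the future. Hence every $a_i$ has a positive lower bound. On a geodesic of $g$ with affine parameter $\ell$, the momenta $\pi_i=a_i^2dx_i/d\ell$ are conserved, and

$$
\Big(\frac{dt}{d\ell}\Big)^2=\sum_i\frac{\pi_i^2}{a_i^2}+\text{const}.
$$

All coordinate velocities are therefore bounded, and the geodesic exists for all $\ell$. The same argument applies to $f$: the $b_i=y_ia_i$ have positive lower bounds, and the cosmic time $\int N\,dt$ covers the whole real line. The frame components of the two Riemann tensors are polynomials in $H_i,\dot H_i$ and in $K_i,\dot K_i/N$, so they are bounded.

We have thus proved our main result.

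*Let $\kappa>0$, let $\beta_1,\beta_2,\beta_3$ satisfy (i)–(iii), and let $w,\bar w>-1$. Choose $X,Y$ as in (20), and fix $\beta_0,\beta_4$ by (23) with $\varepsilon>0$ sufficiently small. For these couplings, and for all sufficiently close ones, there is a nonempty open set of initial data in $\Gamma$ whose solutions have the following properties:*

1. *They exist for all $t$, and the eigenvalues $N,y_1,y_2,y_3$ of $\gamma$ stay between positive constants.*
2. *Both metrics are geodesically complete and have bounded curvature.*
3. *Both metrics approach contracting de Sitter space in the past and expanding de Sitter space in the future.*

*This set contains vacuum data, as well as data with $\rho>0$ and $\bar\rho>0$.*

As an example, take $(\beta_1,\beta_2,\beta_3)=(5,-2,1)$ and $(X,Y)=(1,3)$. Then $\beta_0=3\varepsilon^2-14$ and $\beta_4=3\kappa\varepsilon^2-\frac23$, for any $\kappa>0$.

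Two consequences follow. First, the surfaces $t={\rm const}$ are noncompact Cauchy surfaces for both metrics. At an early time all six Hubble rates are negative. The mean curvature of a large coordinate sphere is arbitrarily small, so such a sphere is trapped in both metrics. Therefore, *the NEC for both fluids, a noncompact Cauchy surface and a closed trapped surface do not imply the incompleteness of either metric.*

Second, $\Sigma$ has two points with $h=d=0$, located at $\phi=\pm\varepsilon\sqrt{3/\nu}/\omega+O(\varepsilon^2)$. At these points (27) gives $D_1=0$, so all Hubble rates vanish and the solution is even in time. Equations (10) and (16) then give

$$
\dot\theta=-\mu\,\dot{\bar\theta}=2YQ(X)\phi+O(\varepsilon^2)\neq0 .
$$

Thus, *there are complete vacuum solutions in which one space bounces at the very instant at which the other has a turnaround.*

## 5. Discussion and conclusions

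In this letter we have shown that the simultaneity of bounces found in [7] depends on isotropy. For flat spaces and matter obeying the NEC, simultaneous bounces are excluded by (16). The two metrics can nevertheless bounce in turn, and both can avoid a singularity even in vacuum. This happens with the Einstein–Hilbert kinetic terms, with minimally coupled matter, and within the range $0<N<\infty$ considered in [7]. Consequently, no analogue of Penrose's theorem for the general theory can rest only on energy conditions for the matter. Such a theorem must also restrict the couplings or the eigenvalues of $\gamma$.

The mechanism is displayed in (29). Near proportional vacua, oscillations of the relative anisotropy are known to act as ordinary dust [12]. Near the configuration $\gamma={\rm diag}(X,X,Y,Y)$, one such oscillation acts as dust of negative density and halts the contraction. This mode is not the Boulware–Deser ghost, since the constraints (9) and (14) hold throughout and determine the lapse regularly. Negative energies have also been found in ghost-free massive gravity [20].

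Our stability statement concerns only perturbations within the ansatz (2). We make no claim about inhomogeneous or quantum perturbations, for which a negative-energy mode is a serious concern. Nor do we propose these solutions as a model of our Universe.

Finally, the results of Sections 3 and 4 are complementary but not exhaustive. Couplings of a single sign remain undecided when the total shear is nonzero or (18) fails. Mixed-sign couplings that violate (ii) or (iii) are not covered either. It would also be interesting to know whether a complete flat bounce can begin and end at a proportional vacuum that satisfies the Higuchi bound.
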